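\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremAlpha}{Theorem}
\renewcommand{\thetheoremAlpha}{\Alph{theoremAlpha}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakl}{\mathfrak{l}}
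\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\frakz}{\mathfrak{z}}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\iCR}{\bar D}
\newcommand{\eps}{\varepsilon}

\title[Hilbert series beyond the vanishing range]
{Hilbert series of nearly holomorphic sections beyond the vanishing range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schwarz computed the Hilbert series of nearly holomorphic sections of a homogeneous vector bundle on a flag manifold $G/P$ under a cohomological vanishing condition. We remove this condition for line bundles. For every line bundle on every flag manifold, and for every invariant K\"ahler metric, the series is an explicit power of $q$ times a generating function of parabolic Lusztig polynomials. These polynomials belong to a second parabolic subgroup with the same Levi factor as $P$. The formula extends to a class of bundles of higher rank. No formula that is independent of the metric can cover all irreducible bundles: we construct one on a flag manifold of $\mathrm{Spin}(30)$ whose Hilbert series jumps along a hypersurface inside the K\"ahler cone.
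\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected complex simple Lie group and $X=G/P$ a flag manifold, with a K\"ahler metric invariant under a maximal compact subgroup $U\subseteq G$. The metric turns $\bar\partial$ into an operator $\iCR$ from sections of a holomorphic bundle $E$ to sections of $E\otimes T^{1,0}$. The kernel $\sN^m(X,E)$ of $\iCR^{m+1}$ consists of the nearly holomorphic sections of degree $\leq m$, a notion going back to Shimura \cite{Sh86}. For a homogeneous bundle these kernels are finite dimensional $U$-modules, and they are recorded by the Hilbert series
\[
 \sH(\sN^\bullet_E,q)=\sum_{m\geq0}\ch\bigl(\sN^m(X,E)/\sN^{m-1}(X,E)\bigr)\,q^m .
\]
Let $E_\mu=G\times^PE_o$, where $E_o$ is the simple $P$-module of highest weight $\mu$. The main result of Schwarz \cite[Theorem~3.3]{Sc14} is the identity
\begin{equation}\label{eq:Schwarz}
 \sH(\sN^\bullet_{E_\mu^*},q)=\sum_{\lambda\in\Lambda^+}m_\lambda^\mu(P;q)\,\ch V_\lambda^*,
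\end{equation}
proved under the hypothesis
\begin{equation}\label{eq:V}\tag{V}
 H^k(X,E_\mu^*\otimes\Sym^mT^{1,0})=0\qquad(k>0,\ m\geq0).
\end{equation}
Here $V_\lambda$ is the simple $G$-module of highest weight $\lambda$, and $m_\lambda^\mu(P;q)$ is the parabolic Lusztig polynomial, see \eqref{eq:Lusztig}. Condition \eqref{eq:V} holds for dominant line bundles by a theorem of Broer \cite{Br94}, in further cases by Hague \cite{Ha09}, and for all dominant $\mu$ in type $A$ by Kato \cite{Ka23}, see also \cite{Gr26}. Nearly holomorphic sections, however, are dense in the smooth sections for every $\mu$ \cite[Theorem~A]{Sc14}, and away from the dominant chamber \eqref{eq:V} and \eqref{eq:Schwarz} break down. For the canonical bundle of $\mathbb P^1$, one coefficient on the right of \eqref{eq:Schwarz} is $q-1$.

Our first result settles the case of line bundles completely. Let $L$ be the standard Levi factor of $P$, and let $\sP(L)$ be the finite set of parabolic subgroups with Levi factor $L$. For $Q\in\sP(L)$ let $h_Q$ be the neutral element of an $\mathfrak{sl}_2$-triple through a Richardson element of the nilradical $\frakn_Q$, chosen in the Cartan subalgebra. It is unique up to the Weyl group of $L$.

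\begin{theoremAlpha}\label{thm:A}
Let $\mu$ be an arbitrary character of $P$ and $L_\mu=G\times^P\CC_\mu$. Choose $Q\in\sP(L)$ with $\langle\mu,\alpha^\vee\rangle\geq0$ for all roots $\alpha$ of $\frakn_Q$; such a $Q$ exists. Then, for every $U$-invariant K\"ahler metric on $G/P$,
\begin{equation}\label{eq:main}
 \sH(\sN^\bullet_{L_\mu^*},q)=q^{\delta}\sum_{\lambda\in\Lambda^+}m_\lambda^\mu(Q;q)\,\ch V_\lambda^*,
 \qquad \delta=\tfrac12\,\mu(h_Q-h_P).
\end{equation}
\end{theoremAlpha}

For dominant $\mu$ one takes $Q=P$ and recovers \eqref{eq:Schwarz}. On $G/B$ the coefficient of $\ch V_\lambda^*$ becomes $q^{\operatorname{ht}(\mu^+-\mu)}m_\lambda^{\mu^+}(q)$, where $\mu^+$ is the dominant conjugate of $\mu$. If $G=SL_n$, the blocks of $P$ have sizes $n_1,\dots,n_r$, and $\mu=\prod_i\det_i^{\mu_i}$, then $Q$ is obtained by sorting the blocks according to decreasing $\mu_i$, and
\begin{equation}\label{eq:typeA}
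 \delta=\sum_{i<j}\min(n_i,n_j)\,\max(\mu_j-\mu_i,0).
\end{equation}
Formula \eqref{eq:main} also holds for certain bundles of higher rank, see Theorem~\ref{thm:higherrank}.

Neither \eqref{eq:Schwarz} nor \eqref{eq:main} involves the metric. One would like to have a formula in terms of $G$, $P$ and $\mu$ for all the bundles $E_\mu$. Our second result shows that there is none. Let $G=\mathrm{Spin}(30)$, and let $P$ be the stabilizer of an isotropic flag with dimensions $1,2,3,5,7,\dots,15$. In the usual coordinates, the invariant K\"ahler metrics on $G/P$ correspond to the elements
\begin{equation}\label{eq:cone}
 C=(c_1,c_2,c_3;\,b_1,b_1;\dots;\,b_6,b_6),\qquad c_1>c_2>c_3>b_1>\dots>b_6>0.
\end{equation}

\begin{theoremAlpha}\label{thm:B}
For this flag manifold let
\[
 \mu=(-2,-2,-2;\,1,0;\,0,-1;\dots;\,0,-1),\qquad\lambda=(2^6,0^9),
\]
and put $\kappa=c_1c_2+c_1c_3+c_2c_3$. The coefficient of $q^{125}\ch V_\lambda^*$ in $\sH(\sN^\bullet_{E_\mu^*},q)$ equals $2$ if
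\begin{equation}\label{eq:wall}
 \arctan\frac{b_1}{\sqrt\kappa}=\sum_{j=2}^6\arctan\frac{b_j}{\sqrt\kappa},
\end{equation}
and it equals $3$ otherwise. Both cases occur, and even the dimension of $\sN^{124}(X,E_\mu^*)$ depends on the invariant K\"ahler metric.
\end{theoremAlpha}

This weight $\mu$ is not dominant, so Theorem~\ref{thm:B} says nothing about the conjecture of \cite{Sc14} that \eqref{eq:V} holds for all dominant weights.

We work with the fibre degree on the affine bundle $G/L\to G/P$. This filtration, its computation under \eqref{eq:V}, and the use of a dense orbit to detect the degree are due to Brylinski \cite{Bry89} for $P=B$. Her method was adapted to even nilpotent elements by Hague \cite{Ha09} and to short roots by Li \cite{Li26}. A link between the Brylinski--Kostant filtration and nearly holomorphic sections was announced in \cite{Sc14}. The closest predecessor of Theorem~\ref{thm:A} is the work of Joseph, Letzter and Zelikson \cite{JLZ00}, who determined that filtration at non-dominant weights. In our terms they treat $G/B$ with the metric whose parameter is $\rho^\vee$. Hermitian symmetric spaces, where the metric is unique up to scale, are studied for arbitrary $\mu$ in \cite{Sc13}. Symmetries that exchange parabolic subgroups with a common Levi factor are also familiar from functions on $T^*(G/[P,P])$: see \cite{GR15} for $P=B$, and the intertwiners of Grantcharov and Slipper in type $A$ described in \cite{Gr26}. Our comparison of $P$ with $Q$ uses only the Bruhat decomposition and a limit.

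Section~\ref{sec:degree} translates the degree of a nearly holomorphic section into the degree of a polynomial on $\frakn_P$. Section~\ref{sec:change} determines how this degree changes with the parabolic subgroup. Theorem~\ref{thm:A} is deduced in Section~\ref{sec:series}. In Section~\ref{sec:jump} we prove Theorem~\ref{thm:B}; equation \eqref{eq:wall} will express that six points of a plane cubic lie on a conic.

\section{The degree filtration}\label{sec:degree}

\subsection{Notation}
Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq P$, with $U\cap T$ a maximal torus of $U$. We write $\Phi^+$, $W$, $\rho$ and $\Lambda^+$ for the positive roots, the Weyl group, the half sum of $\Phi^+$ and the dominant weights. Let $L\supseteq T$ be the Levi factor of $P$, with positive roots $\Phi_L^+$ and Weyl group $W_L$, and let $\frakz$ be the centre of $\frakl$. For $Q=LN_Q\in\sP(L)$ let $\Xi_Q$ be the set of roots of $\frakn_Q$. Throughout, $E_o$ is a simple $L$-module of highest weight $\mu$. We regard it as a $Q$-module with trivial action of $N_Q$.

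The parabolic Lusztig polynomials are
\begin{equation}\label{eq:Lusztig}
 m_\lambda^\mu(P;q)=\sum_{w\in W}\sgn(w)\,\wp_{P,q}\bigl(w(\lambda+\rho)-\mu-\rho\bigr),
\end{equation}
where $\wp_{P,q}(\nu)$ is the coefficient of $e^\nu$ in $\prod_{\alpha\in\Xi_P}(1-qe^\alpha)^{-1}$. For $Q\in\sP(L)$ let $w\in W$ be the element taking $\Phi_L^+\cup\Xi_Q$ to $\Phi^+$. Then $wQw^{-1}$ contains $B$, and we set
\[
 m_\lambda^\mu(Q;q):=m_\lambda^{w\mu}(wQw^{-1};q).
\]

An element $C\in\frakz$ is called \emph{regular} if $\alpha(C)\neq0$ for all $\alpha\in\Xi_P$. This condition depends only on $L$. The $U$-invariant K\"ahler metrics on $G/P$ are parametrized by the cone
\[
 \frakz^+=\{C\in\frakz\mid \alpha(C)>0\text{ for all }\alpha\in\Xi_P\},
\]
see \cite[\S2.2]{Sc14}. We need all regular elements, since $C\in\frakz^+$ is not a K\"ahler parameter for $G/Q$ when $Q\neq P$.

\subsection{Fibre degree}
Let $C$ be regular and $Q\in\sP(L)$. The orbit map $N_Q\to C+\frakn_Q$, $n\mapsto\Ad(n)C$, is an isomorphism of varieties, because the stabilizer is trivial and orbits of unipotent groups are closed. Define $u_Q\colon\frakn_Q\to N_Q$ by
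\[
 \Ad(u_Q(x))\,C=C+x .
\]
Then $u_Q(\Ad(l)x)=l\,u_Q(x)\,l^{-1}$ for $l\in L$. For a finite dimensional $G$-module $V$ and $\phi\in\Hom_L(E_o,V)$, let $\deg_Q\phi$ be the degree of the polynomial map
\begin{equation}\label{eq:hat}
 \hat\phi\colon C+\frakn_Q\to\Hom(E_o,V),\qquad \hat\phi(C+x)=u_Q(x)\circ\phi .
\end{equation}
Since $C+\frakn_Q\cong Q/L$, the maps $\hat\phi$ are exactly the $Q$-equivariant polynomial maps from $C+\frakn_Q$ to $\Hom(E_o,V)$. We put
\[
 F^Q_m(\lambda)=\{\phi\in\Hom_L(E_o,V_\lambda)\mid\deg_Q\phi\leq m\}.
\]
All these objects depend on $C$, which is suppressed in the notation.

\subsection{Nearly holomorphic sections}

\begin{proposition}\label{prop:dictionary}
For the K\"ahler metric with parameter $C\in\frakz^+$, the multiplicity of $V_\lambda^*$ in $\sN^m(X,E_\mu^*)$ is $\dim F_m^P(\lambda)$.
\end{proposition}

\begin{proof}
View sections of $E_\mu^*$ as equivariant functions $U\to E_o^*$. By Frobenius reciprocity, the isotypic component of $V_\lambda^*$ is $V_\lambda^*\otimes\Hom_L(E_o,V_\lambda)$, where $\xi\otimes\phi$ corresponds to $f(k)=\xi\circ k\circ\phi$. As $\sN^m(X,E_\mu^*)$ is $U$-stable, it suffices to show that $f$ has degree $\deg_P\phi$ when $\xi\neq0$.

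For $\alpha\in\Xi_P$ choose root vectors $x_\alpha\in\frakg_\alpha$ and $y_\alpha\in\frakg_{-\alpha}$, dual under the Killing form. For $\bbeta=(\beta_1,\dots,\beta_m)\in\Xi_P^m$ put
\[
 c_\bbeta=\prod_{i=1}^m(\beta_1+\dots+\beta_i)(C),\qquad x_\bbeta=x_{\beta_m}\cdots x_{\beta_1}.
\]
The formula for the iterated Cauchy--Riemann operator in \cite[Proposition~2.1]{Sc14}, applied to $f$, reads
\begin{equation}\label{eq:CR}
 \iCR^mf(k)=\sum_{\bbeta\in\Xi_P^m}\ \sum_{\pi\in\mathfrak S_m}
 c_{\pi\bbeta}^{-1}\,(\xi\circ k\circ x_{\pi\bbeta}\circ\phi)\otimes y_{\beta_1}\otimes\dots\otimes y_{\beta_m}.
\end{equation}

Now write $x=\sum t_\alpha x_\alpha$, and let $u_m(x)$ be the part of degree $m$ of the operator $u_P(x)$ on $V_\lambda$. The relation $u_P(x)C=(C+x)u_P(x)$ gives $[C,u_m(x)]=-x\,u_{m-1}(x)$, with $u_0=1$. The eigenvalues of $\ad C$ on the augmentation ideal of the enveloping algebra of $\frakn_P$ are positive. Hence
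\begin{equation}\label{eq:um}
 u_m(x)=(-1)^m\sum_{\bbeta\in\Xi_P^m}t_{\beta_1}\cdots t_{\beta_m}\,c_\bbeta^{-1}x_\bbeta .
\end{equation}
Pairing the symmetric tensor \eqref{eq:CR} with $x^{\otimes m}$ thus gives $(-1)^mm!\;\xi\circ k\circ u_m(x)\circ\phi$. The functionals $\xi\circ k$ span $V_\lambda^*$. Therefore $\iCR^mf=0$ if and only if $u_m(x)\circ\phi=0$ for all $x$, which proves the claim.
\end{proof}

\section{Change of the parabolic subgroup}\label{sec:change}

In this section $G$ may be any connected reductive group, $P$ and $Q$ are arbitrary members of $\sP(L)$, and $C\in\frakz$ is regular.

\subsection{Richardson elements}
The group $Q$ has a dense orbit in $\frakn_Q$, whose points are called Richardson elements. For this theorem of Richardson, and for the facts on $\mathfrak{sl}_2$-triples used below, we refer to \cite{CM93}. The following lemma is standard.

\begin{lemma}\label{lem:Richardson}
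An element $e\in\frakn_Q$ is Richardson if and only if its centralizer satisfies $\dim\frakg_e=\dim\frakl$. Some Richardson element belongs to an $\mathfrak{sl}_2$-triple with neutral element $h_Q\in\frakt$, and $h_Q$ is unique up to $W_L$.
\end{lemma}

\begin{proof}
If $[\frakq,e]=\frakn_Q$, then $\frakg_e=[\frakg,e]^\perp\subseteq\frakn_Q^\perp=\frakq$, so $\dim\frakg_e=\dim\frakl$. Conversely, this equality implies $\dim[\frakq,e]\geq\dim\frakn_Q$.

Let $h$ be a neutral element for a Richardson element $e$. Since $[h,e]=2e$ lies in $[\frakq,e]$, we have $h\in\frakq+\frakg_e=\frakq$, so $h$ is $Q$-conjugate to an element of $\frakt$. Two triples through $e$ are conjugate under $G_e^\circ\subseteq Q$. Finally, elements of $\frakt$ that are conjugate under $Q$ are conjugate under $L$, and hence under $W_L$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $0\neq\phi\in\Hom_L(E_o,V)$, and let $x_s\in\frakn_Q$ be a family such that $x_s/s$ tends to a Richardson element as $s\to+\infty$. Then $s^{-\deg_Q\phi}\,u_Q(x_s)\circ\phi$ has a finite nonzero limit.
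\end{lemma}

\begin{proof}
The limit is the value at $\lim x_s/s$ of the top homogeneous part of $x\mapsto u_Q(x)\circ\phi$. The map \eqref{eq:hat} is $Q$-equivariant, and $Q$ acts on $C+\frakn_Q$ by affine maps with linear part $\Ad$. Hence the top part is a nonzero $Q$-equivariant map on $\frakn_Q$. It has no zero on the dense orbit.
\end{proof}

\subsection{Comparison of degrees}
Let $h_Q^{\min}$ and $h_Q^{\max}$ denote the smallest and the largest eigenvalue of $h_Q$ on $E_o$.

\begin{theorem}\label{thm:compare}
For every nonzero $\phi\in\Hom_L(E_o,V)$,
\[
 \tfrac12\bigl(h_Q^{\min}-h_P^{\max}\bigr)\ \leq\ \deg_P\phi-\deg_Q\phi\ \leq\ \tfrac12\bigl(h_Q^{\max}-h_P^{\min}\bigr).
\]
In particular, if $h_P$ and $h_Q$ act on $E_o$ by scalars, then
\[
 \deg_P\phi=\deg_Q\phi+\tfrac12\,\mu(h_Q-h_P).
\]
\end{theorem}

\begin{proof}
Let $e\in\frakn_P$ be a Richardson element with neutral element $h_P$. For $s>0$ put $\gamma(s)=\exp(\frac12\log(s)\,h_P)\in T$. Then $\Ad(\gamma(s))e=se$, and so
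\begin{equation}\label{eq:scale}
 u_P(se)=\gamma(s)\,u_P(e)\,\gamma(s)^{-1}.
\end{equation}

Let $R\supseteq T$ be the parabolic subgroup whose Lie algebra is the sum of the eigenspaces of $\ad h_P$ with eigenvalues $\leq0$. Its Levi factor is the centralizer $Z$ of $h_P$. By the Bruhat decomposition $G=\bigcup_{w\in W}R\dot wQ$, we can write
\[
 u_P(e)=r\,g\,n\,l,
\]
with $r$ in the unipotent radical of $R$, $g\in Z\dot w$ for some $w$, $n\in N_Q$ and $l\in L$. The element $h'=\Ad(g^{-1})h_P$ lies in $\frakt$. Setting $\gamma'(s)=g^{-1}\gamma(s)g\in T$, we obtain from \eqref{eq:scale}
\begin{equation}\label{eq:factor}
 u_P(se)=r_s\,g\,n_s\,l_s,
\end{equation}
where
\[
 r_s=\gamma(s)r\gamma(s)^{-1},\qquad n_s=\gamma'(s)n\gamma'(s)^{-1},\qquad l_s=\gamma'(s)\,l\,\gamma(s)^{-1}.
\]
Here $n_s\in N_Q$, $l_s\in L$, and $r_s\to1$ as $s\to+\infty$.

Write $n_s=u_Q(x_s)$ with $x_s\in\frakn_Q$. Letting both sides of \eqref{eq:factor} act on $C$ gives
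\[
 C+se=\Ad(r_sg)(C+x_s).
\]
Thus $x_s/s$ tends to $e':=\Ad(g^{-1})e$, and in particular $e'\in\frakn_Q$. Since $e'$ is conjugate to $e$, Lemma~\ref{lem:Richardson} shows that $e'$ is a Richardson element of $\frakn_Q$. It has the neutral element $h'\in\frakt$, so $h'$ is $W_L$-conjugate to $h_Q$.

As $\phi$ is $L$-equivariant, \eqref{eq:factor} yields
\[
 u_P(se)\circ\phi=r_sg\circ\bigl(u_Q(x_s)\circ\phi\bigr)\circ l_s|_{E_o}.
\]
By Lemma~\ref{lem:top}, the norm of the left side has exact order $s^{\deg_P\phi}$, and the norm of the term in parentheses has exact order $s^{\deg_Q\phi}$. The factor $r_sg$ converges in $G$. The operators $l_s$ and $l_s^{-1}$ on $E_o$ have norms
\[
 O\bigl(s^{(h_Q^{\max}-h_P^{\min})/2}\bigr)\qquad\text{and}\qquad O\bigl(s^{(h_P^{\max}-h_Q^{\min})/2}\bigr),
\]
respectively. Both inequalities follow.
\end{proof}

\section{Hilbert series}\label{sec:series}

\subsection{The vanishing range}
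The next proposition is the argument of \cite{Bry89,Ha09,Sc14}. We repeat it to make clear that it needs no positivity of $C$.

\begin{proposition}\label{prop:V}
Let $C$ be regular and $Q\in\sP(L)$. If the bundle $E=G\times^QE_o$ satisfies \eqref{eq:V} on $G/Q$, then
\[
 \sum_{m\geq0}\dim\bigl(F_m^Q(\lambda)/F_{m-1}^Q(\lambda)\bigr)\,q^m=m_\lambda^\mu(Q;q).
\]
\end{proposition}

\begin{proof}
After conjugating $Q$, $L$, $C$ and $E_o$ by a Weyl group element, we may assume $Q\supseteq B$. Let $A_m$ be the $Q$-module of polynomials of degree $\leq m$ on $C+\frakn_Q$, and let $\sA_m$ be the associated bundle on $G/Q$. By the description of the maps \eqref{eq:hat} and Frobenius reciprocity,
\[
 F_m^Q(\lambda)\cong(A_m\otimes E_o^*\otimes V_\lambda)^Q\cong\Hom_G\bigl(V_\lambda^*,H^0(G/Q,\sA_m\otimes E^*)\bigr).
\]
Since $\frakn_Q^*\cong\frakg/\frakq$, we have $\sA_m/\sA_{m-1}\cong\Sym^mT^{1,0}$. Induction on $m$ and \eqref{eq:V} show that $\sA_m\otimes E^*$ has no higher cohomology. Hence $\dim F_m^Q(\lambda)/F_{m-1}^Q(\lambda)$ is the multiplicity of $V_\lambda^*$ in the Euler character of $E^*\otimes\Sym^mT^{1,0}$. By \cite[Proposition~3.1]{Sc14}, a consequence of the Borel--Weil--Bott theorem, this multiplicity is the coefficient of $q^m$ in $m_\lambda^\mu(Q;q)$.
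\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We prove a more general statement, in which \eqref{eq:V} is required on $G/Q$ instead of $G/P$.

\begin{theorem}\label{thm:higherrank}
Let $Q\in\sP(L)$. Suppose that $h_P$ and $h_Q$ act on $E_o$ by scalars, and that $G\times^QE_o$ satisfies \eqref{eq:V} on $G/Q$. Then, for every invariant K\"ahler metric on $G/P$,
\[
 \sH(\sN^\bullet_{E_\mu^*},q)=q^{\mu(h_Q-h_P)/2}\sum_{\lambda\in\Lambda^+}m_\lambda^\mu(Q;q)\,\ch V_\lambda^* .
\]
\end{theorem}

\begin{proof}
Let $C\in\frakz^+$ be the parameter of the metric and $\delta=\frac12\mu(h_Q-h_P)$. Theorem~\ref{thm:compare} gives $F_m^P(\lambda)=F_{m-\delta}^Q(\lambda)$ for all $m$ and $\lambda$. Now apply Proposition~\ref{prop:dictionary} to $P$ and Proposition~\ref{prop:V} to $Q$.
\end{proof}

Now let $\mu$ be a character of $P$. The Killing form identifies it with a real element of $\frakz$. The roots that are positive on a nearby real regular element of $\frakz$ form the set $\Xi_Q$ of a subgroup $Q$ as required in Theorem~\ref{thm:A}. For any such $Q$, the character $\mu$ is dominant with respect to $\Phi_L^+\cup\Xi_Q$. Broer's theorem \cite{Br94} states that the line bundle attached to a dominant character of a parabolic subgroup satisfies \eqref{eq:V}. The other hypothesis of Theorem~\ref{thm:higherrank} holds because $\dim E_o=1$. This proves Theorem~\ref{thm:A}.\qed

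\begin{remark}
Let $G=SL_n$, and suppose that all blocks of $P$ have the same size. By \eqref{eq:hA} below, every $h_Q$ then lies in $\frakz$. In type $A$, condition \eqref{eq:V} holds for all dominant weights (\cite{Ka23}, \cite[Theorem~2.2]{Gr26}). Thus Theorem~\ref{thm:higherrank} gives the Hilbert series for every $\mu$ that becomes dominant after a permutation of the blocks.
\end{remark}

\subsection{The exponent}
For $P=B$ we have $h_B=2\rho^\vee$. If $w\mu=\mu^+$ and $Q=w^{-1}Bw$, then $h_Q=w^{-1}h_B$, so $\delta=\langle\mu^+-\mu,\rho^\vee\rangle$.

For $G=SL_n$ choose bases $v_{i,1},\dots,v_{i,n_i}$ of the blocks. Let $e$ send $v_{j,a}$ to $v_{i,a}$, where $i<j$ is maximal with $n_i\geq a$, and to zero if there is no such $i$. The Jordan type of $e$ is the transpose of the partition formed by the $n_i$, so $e$ is Richardson. Its neutral element acts on $v_{i,a}$ by
\begin{equation}\label{eq:hA}
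 \#\{j>i\mid n_j\geq a\}-\#\{j<i\mid n_j\geq a\}.
\end{equation}
It follows that $\mu(h_P)=\sum_{i<j}\min(n_i,n_j)(\mu_i-\mu_j)$. After sorting the blocks we get $\mu(h_Q)=\sum_{i<j}\min(n_i,n_j)|\mu_i-\mu_j|$, and \eqref{eq:typeA} follows.

In general, the exponent is determined by maximal parabolic subgroups. The members of $\sP(L)$ correspond to the chambers cut out of the real part of $\frakz$ by the roots. The centralizer of a wall is a Levi subgroup $M$ in which $P\cap M$ is a maximal parabolic subgroup.

\begin{proposition}
For a character $\mu$ of $L$ one has $\frac12\mu(h_Q-h_P)=-\sum_M\mu(h_{P\cap M})$, where $M$ runs through the centralizers of the walls separating $P$ from $Q$.
\end{proposition}

\begin{proof}
A minimal gallery from $P$ to $Q$ crosses each separating wall once. So we may assume that $P$ and $Q$ are adjacent, that is, $P=(P\cap M)N'$ and $Q=(Q\cap M)N'$ for a parabolic subgroup $MN'$. By linearity we may also assume that $\mu$ is dominant for $Q$. Let $\phi$ embed $\CC_\mu$ as the $Q$-stable line of $V_{\mu^+}$. Then $N'$ acts trivially on the image of $\phi$. Hence $\deg_P\phi=\deg_{P\cap M}\phi$ and $\deg_Q\phi=\deg_{Q\cap M}\phi$. Theorem~\ref{thm:compare}, applied to $G$ and to $M$, gives
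\[
 \mu(h_Q-h_P)=\mu(h_{Q\cap M}-h_{P\cap M}).
\]
A Chevalley involution of $M$ exchanges the opposite subgroups $P\cap M$ and $Q\cap M$ and acts on $\frakt$ by $-1$. Thus we may take $h_{Q\cap M}=-h_{P\cap M}$.
\end{proof}

\section{Dependence on the metric}\label{sec:jump}

We now take $G$, $P$, $C$, $\mu$, $\lambda$ and $\kappa$ as in \eqref{eq:cone} and Theorem~\ref{thm:B}.

\subsection{The multiplicity space}
Let $a_1,a_2,a_3,v_1,w_1,\dots,v_6,w_6$ be the standard ordered basis of a maximal isotropic subspace of $\CC^{30}$. Bars denote the dual basis of an isotropic complement. Thus $C$ acts by $c_i$ on $a_i$, by $b_j$ on $v_j$ and $w_j$, and by the opposite scalars on the barred vectors. Put
\begin{align*}
 y_1^0&=w_1,& y_1^1&=v_1,& t_1&=b_1,\\
 y_j^0&=\bar v_j,& y_j^1&=\bar w_j,& t_j&=-b_j\qquad(2\leq j\leq6).
\end{align*}
Then $E_j=\langle y_j^0,y_j^1\rangle$ is the eigenspace of $C$ for the eigenvalue $t_j$, and
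\[
 E_o=\chi^2\otimes E_1\otimes\dots\otimes E_6,
\]
where $\chi$ is the character by which $L$ acts on $\bar a_1\wedge\bar a_2\wedge\bar a_3$.

Let $\Omega$ be the variety of surjective linear maps $\xi\colon\CC^{30}\to\CC^6$ whose rows span an isotropic subspace. By the Borel--Weil theorem, $V_\lambda$ is the space of regular functions $f$ on $\Omega$ with $f(k\xi)=\det(k)^2f(\xi)$ for $k\in GL_6$. The action is $(gf)(\xi)=f(\xi g)$.

Let $\sI$ be the space of $SL_3$-invariant multilinear forms in six vectors of $\CC^3$. It has dimension $5$ and is spanned by the products of two complementary $3\times3$ determinants. For $\Psi\in\sI$ define a function $\tilde\Psi$ of $3+6$ vectors in $\CC^6$ by adjoining the first three vectors to each of these determinants. Equivalently, $\tilde\Psi$ is $\Psi$ evaluated in the quotient of $\CC^6$ by the first three vectors, with the induced volume form. Put
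\[
 \phi_\Psi(y_1\otimes\dots\otimes y_6)(\xi)=\tilde\Psi(\xi\bar a_1,\xi\bar a_2,\xi\bar a_3;\,\xi y_1,\dots,\xi y_6)\qquad(y_j\in E_j).
\]

\begin{lemma}\label{lem:mult}
The map $\Psi\mapsto\phi_\Psi$ is an isomorphism $\sI\to\Hom_L(E_o,V_\lambda)$.
\end{lemma}

\begin{proof}
Clearly $\phi_\Psi$ is $L$-equivariant. The nine basis vectors $\bar a_i$, $y_j^0$ span an isotropic subspace. Every surjection from this subspace onto $\CC^6$, extended by zero on the other basis vectors, lies in $\Omega$. So the map is injective.

The dimension of $\Hom_L(E_o,V_\lambda)$ is at most the multiplicity of the weight $\mu$ in $V_\lambda$. The dominant conjugate of $\mu$ is $(2^3,1^6,0^6)$, which differs from $\lambda$ by a sum of roots of $\mathfrak{gl}_{15}$. This multiplicity is therefore the Kostka number $K_{(2^6),(2^3,1^6)}=K_{(2^3),(1^6)}=5$.
\end{proof}

\subsection{A Richardson element}
Consider the two chains of basis vectors
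\begin{align*}
 \text{(I)}\quad&\bar a_3\to\bar w_1\to\dots\to\bar w_6\to v_6\to\dots\to v_1,\\
 \text{(II)}\quad&\bar v_1\to\dots\to\bar v_6\to w_6\to\dots\to w_1\to a_3 .
\end{align*}
Each has twelve arrows. Let $e$ act along these arrows, with coefficient $-1$ for the first six and $+1$ for the last six arrows of each chain, and set
\[
 e\bar a_1=-\bar a_2,\quad e\bar a_2=-\bar a_3-\bar v_1,\quad ev_1=ea_3=a_2,\quad ea_2=a_1,\quad ea_1=0 .
\]
Then $e$ is skew and strictly raises the eigenvalues of $C$, so $e\in\frakn_P$. It has two Jordan blocks, of sizes $17$ and $13$, generated by $\bar a_1$ and $\bar a_3-\bar v_1$. As an $\mathfrak{sl}_2$-module, $\frakg=\bigwedge^2\CC^{30}$ thus has $8+6+13=27$ simple summands. Since $\dim\frakl=3+6\cdot4=27$, the element $e$ is Richardson by Lemma~\ref{lem:Richardson}.

Assign the \emph{levels} $-8,-7,7,8$ to $\bar a_1,\bar a_2,a_2,a_1$, and the levels $-6,\dots,6$ to the successive members of each chain. We may take $\frac12h_P$ to act on each basis vector by its level, so that $\gamma(s)$ in \eqref{eq:scale} acts by $s^{\text{level}}$.

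Write $A=C+e$ and $u=u_P(e)$, so that $Au=uC$. Let $\alpha$ and $\beta$ be the coordinate functionals belonging to $a_1$ and $v_1$. Define two polynomials and two further functionals by
\begin{align*}
 D(t)&=t^2+\kappa,& \eta&=\alpha\circ D(A)-\beta,\\
 p(t)&=(t+c_1)(t+c_2)(t+c_3),& \zeta&=\alpha\circ p(A),
\end{align*}
and put $\sigma_j=p(t_j)/D(t_j)$.

\begin{lemma}\label{lem:eigen}\leavevmode
\begin{enumerate}
\item The functionals $\alpha,\alpha A,\alpha A^2,\eta$ form a basis of the span of the coordinates of level $\geq6$. Adjoining $\eta A,\zeta$ gives a basis for the levels $\geq5$. Adjoining further $\eta A^2,\zeta A$ gives a basis for the levels $\geq4$.
\item For $i=1,2,3$ we have $\eta(u\bar a_i)=\zeta(u\bar a_i)=0$ and $\alpha(u\bar a_i)\neq0$.
\item The functionals $\eta,\zeta$ are linearly independent on $uE_j$. Moreover $\eta(uy_j^0)\neq0$ and $\zeta(uy_j^0)=\sigma_j\,\eta(uy_j^0)$.
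\end{enumerate}
\end{lemma}

\begin{proof}
(1) The components of lowest level in $\alpha A^k$ and $\beta A^k$ are $\alpha e^k$ and $\beta e^k$. For $k=0,1,2$, the functional $\alpha e^{k+2}$ is the sum of the two coordinates of level $6-k$, and $\beta e^k$ is one of them. The claim follows.

For the other parts, let $y$ be an eigenvector of $A$ with eigenvalue $t$, and write $y[\,\cdot\,]$ for its coordinates. The eigenvalue equations at $a_1$ and $a_2$ give
\begin{equation}\label{eq:eig1}
 y[a_2]=(t-c_1)\,\alpha(y),\qquad y[a_3]+\beta(y)=(t-c_1)(t-c_2)\,\alpha(y).
\end{equation}
Running backwards through the chains, we find that the coordinates along (I) are multiples of $\beta(y)$ and those along (II) are multiples of $y[a_3]$. With $\Pi(t)=\prod_j(t^2-b_j^2)$ we arrive at
\begin{equation}\label{eq:eig2}
 -y[\bar a_2]=(t+c_3)\,\Pi(t)\,\beta(y)=(t-c_3)\,\Pi(t)\,y[a_3].
\end{equation}
Finally $y[\bar a_1]=-(t+c_2)\,y[\bar a_2]$. In particular, $(\alpha,\beta)$ is injective on each eigenspace of $A$.

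(2) Here $y=u\bar a_i$ and $t=-c_i$, so $p(t)=0$ and $\zeta(y)=0$. Since $\Pi(t)\neq0$, equations \eqref{eq:eig1} and \eqref{eq:eig2} give
\[
 2t\,\beta(y)=(t-c_1)(t-c_2)(t-c_3)\,\alpha(y)=\bigl(2tD(t)-p(t)\bigr)\,\alpha(y).
\]
Hence $\beta(y)=D(t)\alpha(y)$. This says that $\eta(y)=0$, and it forces $\alpha(y)\neq0$.

(3) On $uE_j$ we have $\eta=D(t_j)\alpha-\beta$ and $\zeta=p(t_j)\alpha$, with $p(t_j)\neq0$. This gives the independence. Next, $uy_j^0-y_j^0$ lies in the sum of the eigenspaces of $C$ with eigenvalues $>t_j$. This sum is $u$-stable, so it equals the corresponding sum for $A$. Thus $uy_j^0$ is the $t_j$-eigencomponent of $y_j^0$ with respect to $A$. Now $y_j^0$ lies in the $A$-stable subspace spanned by $a_1$, $a_2$ and the chain (II), hence so does $uy_j^0$. Therefore $\beta(uy_j^0)=0$ and $\alpha(uy_j^0)\neq0$, which gives the remaining assertions.
\end{proof}

\subsection{Six points in the plane}
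We use coordinates $(1,t,\sigma)$ on an affine chart of $\mathbb P^2$, and consider the configuration $z=(z_1,\dots,z_6)$ with $z_j=(1,t_j,\sigma_j)$.

\begin{lemma}\label{lem:cubic}
No three of the points $z_j$ are collinear. The functions $1,t,\sigma,t^2,t\sigma$ are linearly independent on these points. The six points lie on a conic if and only if \eqref{eq:wall} holds.
\end{lemma}

\begin{proof}
We have
\[
 p(t)=(t+c_1+c_2+c_3)\,D(t)-(c_1+c_2)(c_1+c_3)(c_2+c_3).
\]
After an affine change of coordinates fixing $t$, which affects none of the assertions, the points therefore lie on the cubic $\sigma=1/D(t)$. On this curve the five functions, multiplied by $D$, span the polynomials in $t$ of degree $\leq4$. As the $t_j$ are distinct, the second assertion follows.

For $k=1,2$, multiplication by $D^k$ identifies the polynomials of degree $\leq k$ in $t$ and $\sigma$ with the polynomials $R(t)$ of degree $\leq3k$ satisfying $R(i\sqrt\kappa)=R(-i\sqrt\kappa)$. So $3k$ of the points lie on a curve of degree $k$ if and only if the corresponding product $\prod(i\sqrt\kappa-t_j)$ is real. With $\theta_j=\arctan(t_j/\sqrt\kappa)$, this means
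\[
 \tfrac{3k}2\,\pi+\sum\theta_j\in\pi\ZZ .
\]
Since $\kappa>3c_3^2>3t_j^2$, we have $|\theta_j|<\pi/6$. Hence the condition is never satisfied for $k=1$. For $k=2$ it is equivalent to $\theta_1+\dots+\theta_6=0$, which is \eqref{eq:wall}.
\end{proof}

Let $\partial_{t,j}$ and $\partial_{\sigma,j}$ denote the derivatives with respect to the two coordinates of the $j$-th point, and put
\[
 \sI_1=\{\Psi\in\sI\mid\Psi(z)=0\},\qquad
 \sI_2=\{\Psi\in\sI_1\mid\partial_{\sigma,j}\Psi(z)=0\text{ for all }j\}.
\]
The next lemma rests on a classical fact of Coble, see \cite{DO88}: the map defined by $\sI$ on the moduli space of six points in $\mathbb P^2$ ramifies along the sextuples on a conic. We include a direct proof of what we need.

\begin{lemma}\label{lem:jets}
We have $\dim\sI_1=4$. The dimension of $\sI_2$ is $2$ if the $z_j$ lie on a conic, and $1$ otherwise. Every $\Psi\in\sI_2$ satisfies
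\begin{equation}\label{eq:fields}
 \sum_{j=1}^6 r(t_j,\sigma_j)\,\partial_{t,j}\Psi(z)=0\qquad\text{for all }r\in\langle1,t,\sigma,t^2,t\sigma\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because no three of the points are collinear. For $\Psi\in\sI_2$, the function $\Psi$ vanishes on all configurations projectively equivalent to $z$. Differentiating along the projective vector fields
\[
 \partial_t,\quad t\partial_t,\quad\sigma\partial_t,\quad t(t\partial_t+\sigma\partial_\sigma),\quad\sigma(t\partial_t+\sigma\partial_\sigma)
\]
gives \eqref{eq:fields}. By Lemma~\ref{lem:cubic}, the map
\[
 \nabla\colon\sI_2\to\CC^6,\qquad\Psi\mapsto\bigl(\partial_{t,j}\Psi(z)\bigr)_j,
\]
therefore has rank at most one.

To see that the rank is one, let $\Psi_0(z_1',\dots,z_6')$ be the $6\times6$ determinant with columns $z_j'\oplus t_jz_j'$, the numbers $t_j$ being fixed. Then $\Psi_0\in\sI$. For $z_j'=(1,t_j+\eps r_j,\sigma_j')$, subtracting the fourth row from the second gives
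\[
 \Psi_0(z')=\eps\,\det\bigl(1,\ r_j,\ \sigma_j',\ t_j,\ t_j^2+\eps t_jr_j,\ t_j\sigma_j'\bigr)_{j=1,\dots,6}.
\]
So $\Psi_0\in\sI_2$, and $\nabla\Psi_0\neq0$ by Lemma~\ref{lem:cubic}.

It remains to compute $\ker\nabla$, which consists of the forms vanishing to second order at $z$. Apply an element of $GL_3$ so that $z_1,z_2,z_3$ become the standard basis. The matrix $Y^0$ with columns $z_4,z_5,z_6$ then has no zero entry. A form $\Psi\in\sI$ is determined by the function $\psi(Y)=\Psi(\mathbf 1_3\,|\,Y)$, and it vanishes to second order at $z$ if and only if $\psi$ does so at $Y^0$. The function $\psi$ is linear in each row and in each column of $Y$. It vanishes when the three columns coincide, since every product of two complementary determinants does. Hence
\[
 \psi=\sum_{\nu\in\mathfrak S_3}k_\nu\,Y_\nu,\qquad Y_\nu=Y_{1\nu(1)}Y_{2\nu(2)}Y_{3\nu(3)},\qquad\sum_\nu k_\nu=0 .
\]
All such functions occur, as $\dim\sI=5$.

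The equation $Y_{ij}\,\partial\psi/\partial Y_{ij}=0$ at $Y^0$ says that the two numbers $k_\nu Y^0_\nu$ with $\nu(i)=j$ have sum zero. These nine equations mean that $k_\nu Y_\nu^0=c\,\sgn(\nu)$ for a constant $c$, and they imply $\psi(Y^0)=0$. The constraint $\sum k_\nu=0$ now reads
\[
 c\,\det\bigl(1/Y^0_{ij}\bigr)=0 .
\]
The conics through the three coordinate points have equations $\sum_i d_i/x_i=0$ off the coordinate lines. So the determinant vanishes exactly when the six points lie on a conic. Thus $\ker\nabla$ has dimension one in that case and is zero otherwise.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Identify $\Hom_L(E_o,V_\lambda)$ with $\sI$ by Lemma~\ref{lem:mult}. We claim that
\begin{equation}\label{eq:claim}
 F^P_{126}(\lambda)=\sI,\qquad F^P_{125}(\lambda)=\sI_1,\qquad F^P_{124}(\lambda)=\sI_2 .
\end{equation}
By Lemma~\ref{lem:top}, $\deg_P\phi_\Psi$ is the largest degree in $s$ of the polynomials
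\begin{equation}\label{eq:poly}
 \phi_\Psi(y_1\otimes\dots\otimes y_6)\bigl(\xi\,u_P(se)\bigr),\qquad\xi\in\Omega,\ y_j\in E_j .
\end{equation}
By density and homogeneity we may assume that $y_j=y_j^0+\tau_jy_j^1$ with $\tau_j\in\CC$, and that the first six columns of $\xi$ form the identity matrix. These columns belong to $a_1,a_2,a_3,v_1,w_1,v_2$, of levels $8,7,6,6,5,5$. All other basis vectors have level $\leq4$. Let $\xi_0\in\Omega$ be the map given by the first six coordinates, and put $\eps=1/s$. Then
\[
 \xi\,\gamma(s)=\diag(s^8,s^7,s^6,s^6,s^5,s^5)\,\xi_\eps
\]
with $\xi_\eps$ polynomial in $\eps$. Modulo $\eps^2$, the first four rows of $\xi_\eps$ agree with those of $\xi_0$. The last two differ from those of $\xi_0$ by $\eps$ times a combination of the coordinates of level $4$.

The levels of the $\bar a_i$ add up to $-21$. The levels of the $y_j^0$ are $5,-5,-4,-3,-2,-1$, with sum $-10$, and the level of $y_j^1$ exceeds that of $y_j^0$ by one. Since $2\cdot37+2\cdot21+10=126$, formula \eqref{eq:scale} shows that \eqref{eq:poly} equals $s^{126}f(\eps)$, where $f$ is the polynomial
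\[
 f(\eps)=\tilde\Psi\Bigl(\bigl(\xi_\eps u\bar a_i\bigr)_{i=1,2,3}\,;\ \bigl(\xi_\eps u(y_j^0+\eps\tau_jy_j^1)\bigr)_{j=1,\dots,6}\Bigr).
\]
This proves the first equality in \eqref{eq:claim}.

We compute $f$ in $\CC[\eps]/(\eps^2)$, up to a unit. By Lemma~\ref{lem:eigen}(1), invertible row operations over this ring turn the rows of $\xi_\eps$ into
\[
 \alpha,\quad\alpha A,\quad\alpha A^2,\quad\eta,\quad\eta A+\eps\rho_1,\quad\zeta+\eps\rho_2,
\]
where $\rho_1,\rho_2\in\langle\eta A^2,\zeta A\rangle$, and $\rho_1=\rho_2=0$ if $\xi=\xi_0$. The vectors $u\bar a_i$ are eigenvectors of $A$ with distinct eigenvalues. By Lemma~\ref{lem:eigen}(2), the last three rows vanish on them, and the first three rows give an invertible matrix of Vandermonde type. Hence only the last three rows enter into $\Psi$. We evaluate them on $u(y_j^0+\eps\tau_jy_j^1)$, where $A$ acts by $t_j$, and divide by the value of $\eta$. By Lemma~\ref{lem:eigen}(3) we find that $f(\eps)$ is a unit times $\Psi(z_1(\eps),\dots,z_6(\eps))$, where
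\[
 z_j(\eps)=\bigl(1,\ \ t_j+\eps\,r_1(t_j,\sigma_j),\ \ \sigma_j+\eps\,r_2(t_j,\sigma_j)+\eps\,d_j\tau_j\bigr).
\]
Here the $d_j$ are nonzero constants, and $r_1,r_2\in\langle t^2,t\sigma\rangle$ are independent of $j$ and vanish for $\xi=\xi_0$.

Thus $f(0)=0$ if and only if $\Psi\in\sI_1$. Suppose that $f$ is divisible by $\eps^2$ for all $\xi$ and $\tau_j$. Taking $\xi=\xi_0$ and varying the $\tau_j$, we get $\Psi\in\sI_2$. Conversely, for $\Psi\in\sI_2$ the coefficient of $\eps$ in $\Psi(z(\eps))$ is $\sum_jr_1(t_j,\sigma_j)\,\partial_{t,j}\Psi(z)$, which is zero by \eqref{eq:fields}. This proves \eqref{eq:claim}.

By Proposition~\ref{prop:dictionary}, the coefficient of $q^{125}\ch V_\lambda^*$ is $\dim\sI_1/\sI_2$. According to Lemmas~\ref{lem:cubic} and~\ref{lem:jets}, it is $2$ if \eqref{eq:wall} holds and $3$ otherwise. To see that both cases occur, fix the $c_i$ and choose $b_2>\dots>b_6>0$ sufficiently small. Then \eqref{eq:wall} has exactly one solution $b_1$ in the interval $(b_2,c_3)$.

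Finally, $\iCR^m$ embeds $\sN^m(X,E_\mu^*)/\sN^{m-1}(X,E_\mu^*)$ into $H^0(X,E_\mu^*\otimes\Sym^mT^{1,0})$. So the weights $\lambda'$ that contribute to $\sN^{124}(X,E_\mu^*)$ lie in a finite set independent of $C$. By \eqref{eq:um}, each $F^P_{124}(\lambda')$ is the kernel of a matrix whose entries are rational functions of $C$ without poles on $\frakz^+$. For generic $C\in\frakz^+$ all these kernels have their minimal dimension. On the hypersurface \eqref{eq:wall} the kernel for $\lambda'=\lambda$ is larger. Hence $\dim\sN^{124}(X,E_\mu^*)$ exceeds its generic value there.\qed

\end{document}
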